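# An upper bound on top squark-mediated annihilation of neutralino dark matter in the general MSSM, and its consequences for direct detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bino-like neutralinos can obtain the observed thermal density by annihilating to top quarks through top squark exchange. Scans of compressed supersymmetry indicated that direct detection would eventually test most such models. Here I derive inequalities that hold for any up-type squark mass matrix and any CP-violating phases. Given a lower bound on the squark masses, the possible $s$-wave amplitudes fill an ellipse, which is found exactly. Gauge invariance ties its center to the $Z$ and Higgs exchange amplitudes. Suppose the neutralino is at least 90% bino with a small wino content, $\tan\beta\ge5$, and the squarks are above 550 GeV. Then, outside the co-annihilation and Higgs resonance regions, the $t\bar t$ channel supplies at most 45% of the required rate at leading order, unless the spin-dependent neutron cross-section exceeds $10^{-41}\,{\rm cm}^2\,(m_{\tilde N_1}/{\rm TeV})$. That value is excluded by LZ. Spin-independent limits are not used, so their blind spots cannot rescue the scenario.

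## I. Introduction

In the Minimal Supersymmetric Standard Model (MSSM) [1], a bino-like lightest supersymmetric particle (LSP) usually annihilates too slowly to be a thermal relic. The standard remedies are light sleptons, a Higgs resonance, a large higgsino admixture, and co-annihilation. Martin [2] proposed another, the process
$$\tilde N_1\tilde N_1\to t\bar t ,\tag{1.1}$$
mediated mainly by a light top squark. The large top mass removes the helicity suppression of its $s$-wave.

In ref. [3], Martin scanned a five-parameter family of compressed supersymmetry models. Almost all points at which (1.1) contributes more than half of $1/\Omega_{\rm DM}h^2$ were within reach of a ton-scale xenon detector, through spin-independent scattering. Related model lines were studied in ref. [4].

That conclusion does not automatically extend to the general MSSM. The spin-independent amplitude has blind spots [5], and a pure bino has no tree-level coupling to the Higgs or $Z$ bosons. Later numerical studies found viable points with a stop near 200–250 GeV [6]. Others mapped the stop co-annihilation region, where scattering can fall below the neutrino background [7,8], or treated a single mediator with a free coupling [9].

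The LHC has since pushed the stop mass up. However, a larger higgsino component can compensate through the top Yukawa coupling, and stop mixing provides a chirality flip proportional to the LSP mass. Phases and flavor mixing add further freedom. To my knowledge, no earlier work bounds the rate over all of these possibilities.

In this paper I obtain such a bound. Under the assumptions listed in section II, the $t\bar t$ channel can dominate only if
$$m_{\tilde N_1}<800\ {\rm GeV}\qquad\text{and}\qquad \sigma_{SD}(\tilde N_1n)>10^{-41}\,{\rm cm}^2\,(m_{\tilde N_1}/{\rm TeV}).\tag{1.2}$$
Section III finds the optimal bound on the $s$-wave amplitude and bounds the velocity corrections. Section IV uses these results to prove (1.2) and compares it with experiment. Section V discusses the limitations.

## II. Assumptions and parameters

I work at tree level in the conventions of ref. [1], with the heavy Higgs bosons decoupled. Write $m=m_{\tilde N_1}$, $x_i=N^*_{1i}$, $s_\beta=\sin\beta$, and so on. The higgsino rows of the eigenvalue equation $\mathbf M_{\tilde N}x=mx^*$ are
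$$-c_\beta w-\mu x_4=mx_3^*,\qquad s_\beta w-\mu x_3=mx_4^*,\qquad w\equiv v(g'x_1-gx_2)/\sqrt2 .\tag{2.1}$$
The mass matrix maps the unit vector $(0,0,s_\beta,c_\beta)$ to a vector of length $|\mu|$, so $m\le|\mu|$. By eq. (2.1), equality is impossible for $w\neq0$ and $\tan\beta>1$. Define
$$\xi=\frac{|w|^2}{|\mu|^2-m^2},\qquad \nu=\frac{\mu^*w^2}{|w|^2},\qquad \ell=\frac{\xi|\mu|}{m}=\sqrt{\xi^2+\xi|w|^2/m^2}.\tag{2.2}$$
Solving eq. (2.1) gives, without approximation,
$$wx_4=-\xi(ms_\beta+\nu c_\beta),\qquad wx_3=\xi(mc_\beta+\nu s_\beta),\qquad \zeta\equiv|x_3|^2-|x_4|^2=\xi|c_{2\beta}| .\tag{2.3}$$
The quantity $\zeta$ is the LSP coupling to the $Z$ boson.

Let $\phi$ be the column of six up-type squarks. In two-component notation, with $\chi=\tilde N_1$,
$$\mathcal L=-(\phi^\dagger a)\,\chi t-(b^\dagger\phi)\,\chi\bar t+{\rm c.c.}\tag{2.4}$$
The vectors $a$ and $b$ have only $(\tilde t_L,\tilde t_R)$ components:
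$$a=\begin{pmatrix}g_L\\ y_tx_4\end{pmatrix},\qquad b^*=\begin{pmatrix}y_tx_4\\ g_R\end{pmatrix},\qquad g_L=\frac{gx_2+g'x_1/3}{\sqrt2},\qquad g_R=-\frac{2\sqrt2}{3}g'x_1 ,\tag{2.5}$$
with $y_t=m_t/(vs_\beta)$. Two combinations will be needed:
$$n=|a|^2+|b|^2,\qquad \Delta=|\det(a,b)|\le|g_Lg_R|+y_t^2|x_4|^2 .\tag{2.6}$$
Gauge invariance of the Yukawa coupling implies $g_L+g_R=-w/v$. Therefore
$$b^\dagger a=-y_tx_4w/v=\kappa\,\xi\,(m+\nu\cot\beta),\qquad \kappa\equiv m_t/v^2 .\tag{2.7}$$

The $6\times6$ squark mass matrix is arbitrary, except that every squark mass is at least $M$. I write
$$D=M^2+m^2-m_t^2,\qquad z=2m^2/D,\qquad r=m_t/m\le1 .\tag{2.8}$$

The numerical bound of section IV assumes:

- **(a)** $m\ge170$ GeV and $\tan\beta\ge5$.
- **(b)** $|N_{11}|^2\ge0.9$ and $|N_{12}|\le0.05$.
- **(c)** All up-type squarks are heavier than both 550 GeV and $m+25$ GeV.

Condition (a) and the 25 GeV gap cover the ranges given for the scenario in ref. [3]. Smaller gaps belong to the co-annihilation region. Given the bino fraction, the wino row of the eigenvalue equation ensures the bound on $N_{12}$ whenever $|M_2|\ge m+510$ GeV.

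The value 550 GeV is approximately the ATLAS monojet limit on a nearly degenerate stop [10]. CMS reaches up to 780 GeV for compressed spectra [10]. These limits assume particular decay modes, so I keep (c) as an explicit hypothesis.

The inputs are $v=174$ GeV, $g'=0.36$, $g=0.65$, $m_Z=91.2$ GeV, $m_h=125$ GeV, and the $\overline{\rm MS}$ mass $m_t=163$ GeV. For $\Omega_{\rm DM}h^2=0.12$, the required cross-section is $\sigma_{\rm th}\simeq2.0\times10^{-26}\,{\rm cm^3/s}$ [11]. The share of $1/\Omega_{\rm DM}h^2$ due to (1.1) is then at most
$$R=\frac{x_f}{\sigma_{\rm th}}\int_{x_f}^\infty\frac{dx}{x^2}\,\langle\sigma v\rangle_{t\bar t},\tag{2.9}$$
where $x$ is $m$ divided by the temperature, and I take $x_f\ge22$. Co-annihilating partners only dilute this share [12]. The scenario of refs. [2,3] requires $R>1/2$.

## III. Annihilation to top quarks for arbitrary squark masses

In the center-of-momentum frame, let the neutralinos have energy $E$ and momenta $\pm\vec p$. Let the top quark have momentum $k=\beta_tE$ along the third axis. Spin-singlet and spin-triplet initial states do not interfere, so
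$$\sigma v_{\rm cm}=\frac{3\beta_t}{32\pi}\left(Q_S^2+Q_T^2\right),\qquad Q^2=\frac1{4E^2}\Big\langle\sum_{\rm spins}|\mathcal M|^2\Big\rangle_{\rm angles},\tag{3.1}$$
where $v_{\rm cm}=2p/E$. The tree-level diagrams are well known [13]. I rederive them in a form suited to inequalities.

Consider one squark eigenstate, with mass $m_i$ and couplings $a_i,b_i$. Define $n_i=|a_i|^2+|b_i|^2$, so that $\sum_in_i=n$. Define a unit vector $\vec s$ by
$$n_i(s_1+is_2)=2b_i^*a_i,\qquad n_is_3=|b_i|^2-|a_i|^2 .$$
With $\Gamma=a_iP_L+b_iP_R$, the exchange amplitude is
$$\mathcal M=\bar u\,\bar\Gamma\left[G_tX(\vec p)\pm G_uX(-\vec p)\right]\Gamma v,\qquad G_{t,u}=\frac1{m_i^2+(\vec p\mp\vec k)^2}.\tag{3.2}$$
The upper sign in $\mathcal M$ applies to the singlet, and $X$ is the product $u\bar v$ of neutralino spinors. In the Dirac representation, up to an overall sign,
$$X_S=\frac1{\sqrt2}\begin{pmatrix}\vec\sigma\cdot\vec p&E+m\\E-m&\vec\sigma\cdot\vec p\end{pmatrix},\qquad X_T=\frac1{\sqrt2}\begin{pmatrix}\vec\sigma\cdot\vec\epsilon\ \vec\sigma\cdot\vec p&2m\,\vec\sigma\cdot\vec\epsilon\\0&\vec\sigma\cdot\vec p\ \vec\sigma\cdot\vec\epsilon\end{pmatrix}+O(p^2),\tag{3.3}$$
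where $\vec\epsilon$ is the triplet polarization. For top two-spinors with $\sigma_3$ eigenvalues $\lambda,\lambda'=\pm$,
$$\bar u\bar\Gamma=(q_\lambda^*,\,-\lambda\tilde q_\lambda^{\,*}),\qquad \Gamma v=(-\lambda'\tilde q_{-\lambda'},\,q_{-\lambda'})^T .\tag{3.4}$$
Here $q_+=A_+b_i+A_-a_i$ and $\tilde q_+=A_+b_i-A_-a_i$, with $A_\pm^2=(E\pm k)/2$. The quantities $q_-$ and $\tilde q_-$ follow from $a_i\leftrightarrow b_i$.

For the singlet this gives
$$\mathcal M_{++}=\frac{n_i}{\sqrt2}\Big[(G_t+G_u)(E^2s_1+iEks_2+mm_t)-(G_t-G_u)\,p_3\,(ks_1+iEs_2)\Big],\tag{3.5}$$
and $\mathcal M_{--}$ is its complex conjugate. The remaining singlet amplitudes, and all partial waves with $J>0$, contribute to $Q_S^2$ only at order $p^4$. Hence
$$Q_S^2=({\rm Re}\,\mathcal A)^2+\beta_t^2({\rm Im}\,\mathcal A)^2\le|\mathcal A|^2,$$
where $\mathcal A$ is defined by $\langle\mathcal M_{++}\rangle=\sqrt2E\,({\rm Re}\,\mathcal A+i\beta_t\,{\rm Im}\,\mathcal A)$. Summing over squarks at $p=0$,
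$$\mathcal A_{\tilde t}={\rm Tr}(GK),\qquad K=m_t(aa^\dagger+bb^\dagger)+2m\,ab^\dagger .\tag{3.6}$$
The matrix $G$ is the $(\tilde t_L,\tilde t_R)$ block of $(\mathbf m_{\tilde u}^2+m^2-m_t^2)^{-1}$. All dependence on squark masses, mixings and phases is in this $2\times2$ Hermitian matrix, which obeys $0\le G\le1/D$.

To include the $s$-channel diagrams, note that squark exchange in the contact limit is described by
$$\mathcal L=\alpha(\chi^\dagger t^\dagger)(\chi t)+\gamma(\chi\bar t)(\chi^\dagger\bar t^\dagger)-\tfrac12\left[\omega\,(\chi\chi)(t\bar t)+{\rm c.c.}\right],$$
with $\alpha=a^\dagger Ga$, $\gamma=b^\dagger Gb$ and $\omega=b^\dagger Ga$. By eq. (3.5), this gives $\mathcal A=(m/E)\,m_t(\alpha+\gamma)+2E\omega$.

After a Fierz rearrangement, $Z$ exchange has the same form, with
$$\alpha=-(1-4s_W^2/3)\,\zeta/v^2,\qquad \gamma=-(4s_W^2/3)\,\zeta/v^2 .$$
These values apply for $J=0$, and are multiplied by $m_Z^2/(m_Z^2-4E^2)$ for $J=1$.

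From eq. (2.3), the Higgs couplings are
$$\mathcal L=-\frac{h}{\sqrt2v}\left[m_t\,t\bar t-\xi(m+\nu s_{2\beta})\chi\chi\right]+{\rm c.c.}$$
Let $P=4E^2/(4E^2-m_h^2)$. Higgs exchange then acts as $\omega=-i\kappa\xi Ps_{2\beta}\,{\rm Im}\,\nu/(2E^2)$ on the singlet, and as $\omega=-\kappa\xi P(m+s_{2\beta}{\rm Re}\,\nu)/(2E^2)$ on the triplet. Together, the two diagrams add $(m/E)S$ to $\mathcal A$, with
$$S=-\kappa\left(\zeta+iPs_{2\beta}\,\xi\,{\rm Im}\,\nu/m\right).\tag{3.7}$$

The possible values of the threshold amplitude $\mathcal A_0=S+{\rm Tr}(GK)$ can now be found exactly. Using eq. (2.7), define
$$C=\frac{{\rm Tr}K}{2D}=C_0+C_1,\qquad C_0=\frac{m_tn}{2D},\qquad C_1=\frac{\kappa z\xi}{2}\Big(1+\frac\nu m\cot\beta\Big),\qquad B=\frac{m\Delta}{D}.\tag{3.8}$$
For each direction $\varphi$ in the complex plane, the optimal bound over all squark mass matrices is
$$\sup\,{\rm Re}(e^{-i\varphi}\mathcal A_0)={\rm Re}\big[e^{-i\varphi}(S+C)\big]+\sqrt{\big[{\rm Re}(e^{-i\varphi}C)\big]^2+B^2(1-r^2\cos^2\varphi)} .\tag{3.9}$$

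To prove this, write the Hermitian part of $e^{-i\varphi}K$ as
$$K_\varphi=(a,b)\begin{pmatrix}m_t\cos\varphi&me^{-i\varphi}\\me^{i\varphi}&m_t\cos\varphi\end{pmatrix}(a,b)^\dagger .$$
Its trace is $2D\,{\rm Re}(e^{-i\varphi}C)$, and its determinant is $-(m^2-m_t^2\cos^2\varphi)\Delta^2\le0$. It therefore has one non-negative and one non-positive eigenvalue. Since $0\le G\le1/D$, the supremum of ${\rm Tr}(GK_\varphi)$ is the larger eigenvalue divided by $D$. This gives eq. (3.9). The supremum is approached by a stop of mass $M$ aligned with the corresponding eigenvector, with all other squarks heavy.

The allowed set is convex, and eq. (3.9) is the support function of an ellipse centered at $S+C$. (This is an instance of the classical elliptical range theorem [14].) In particular, flavor mixing can never do better than a single stop.

Equations (3.7) and (3.8) also explain the destructive interference between stop and $Z$ exchange found in the models of ref. [2]. Write $2C_1=z(T-S)$, which defines
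$$T=\kappa\Big[2c_\beta^2\xi+\frac\xi m\Big(\cot\beta\,{\rm Re}\,\nu+i(\cot\beta-Ps_{2\beta})\,{\rm Im}\,\nu\Big)\Big].\tag{3.10}$$
This vanishes at large $\tan\beta$, leaving $2C_1=-zS$. The higgsino admixture that enhances stop exchange therefore always brings an $s$-channel amplitude of comparable size and opposite sign.

A simpler consequence of eq. (3.9) will suffice below. For any real $c$, one has $\sqrt{c^2+B^2}=c\cos\theta+B\sin\theta$ for some $\theta\in[0,\pi]$. Hence $|\mathcal A_0|\le|S+(1+\cos\theta)C|+B\sin\theta$ for some $\theta$. Now use $(X+Y)^2\le2X^2+2Y^2$ and the identity
$$|S+(1+\cos\theta)C|^2=\sin^2\!\tfrac\theta2\,|S|^2+\cos^2\!\tfrac\theta2\,|S+2C|^2-\sin^2\!\theta\,|C|^2 .$$
The result is
$$|\mathcal A_0|^2\le F^2\equiv2\max\big(|S|^2,|S+2C|^2\big)+2\max\big(0,\,B^2-|C|^2\big).\tag{3.11}$$

Next I bound the terms of order $p^2$, assuming $z\le1$. For each squark let $z_i=2m^2/(m_i^2+m^2-m_t^2)\le z$. Expanding eq. (3.5) and averaging over angles gives
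$$\mathcal A_i=\frac mE\,\frac{n_iz_i}{2m}\Big[r+s_1+is_2+\frac{p^2}{m^2}d_i\Big],$$
$$d_i=-rz_i\Big(1-\frac{\beta_t^2z_i}3\Big)+(1-z_i)\Big[\Big(1-\frac{\beta_t^2z_i}3\Big)s_1+i\Big(1-\frac{z_i}3\Big)s_2\Big]-\frac{ir^2z_i^2s_2}{3}.\tag{3.12}$$
Thus $|d_i|\le1-z_i+4r/3$. Since $z_i(1-z_i)\le1/4$, summing over squarks yields
$$|\mathcal A|\le\frac mE\Big(F+\frac{p^2}{m^2}\,\delta\Big),\qquad \delta=\frac n{8m}+\frac{4m_tn}{3D}.\tag{3.13}$$

For the triplet, eqs. (3.2)–(3.4) give, up to phases,
$$\mathcal M_{+-}=\frac{n_iz_i}{\sqrt2m}\Big[(\beta_t+s_3)(\epsilon_3p_--\epsilon_-p_3)+\beta_tz_i(1+\beta_ts_3+rs_1)\,\epsilon_-p_3\Big],$$
$$\mathcal M_{++}=\frac{n_iz_i}{\sqrt2m}\Big[(\beta_ts_1+is_2)\,\vec\epsilon\cdot\vec p-irs_3(\vec\epsilon\times\vec p)_3-\beta_tz_i(s_1+r+i\beta_ts_2)\,\epsilon_3p_3\Big],\tag{3.14}$$
where $p_-=p_1-ip_2$, and similarly for $\epsilon_-$. The other two spin states contribute in the same way, with $s_{2,3}\to-s_{2,3}$. Squaring gives $Q_{T,i}^2=p^2n_i^2z_i^2\,\Sigma/(3m^4)$, where
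$$\begin{aligned}2\Sigma={}&\beta_t^2\Big[1+s_1^2+(1-z_i-z_irs_1)^2+\tfrac12\big((1-z_i)s_1-z_ir\big)^2\Big]\\&+s_2^2\Big[1+\tfrac12(1-\beta_t^2z_i)^2\Big]+s_3^2\Big[1+r^2+(1-\beta_t^2z_i)^2\Big].\end{aligned}\tag{3.15}$$
As a check, for a purely right-handed coupling, eq. (3.6) and the $m_t\to0$ limit of eq. (3.15) reproduce eqs. (10) and (11) of ref. [7].

Using $\beta_t^2=1-r^2$ and $|\vec s\,|=1$, one finds $\Sigma\le2$ at $z_i=0$, and $\Sigma\le1+r^2/2$ at $z_i=1$. Because $\Sigma$ is convex in $z_i$, it follows that $\Sigma\le2-z_i(1-r^2/2)$. The product of this bound with $z_i^2$ increases on $[0,1]$, so $z_i$ may be replaced by $z$.

Now $Q_T$ is a norm of the amplitude, so the triangle inequality applies to the sum of diagrams. Setting $z_i=0$ inside the brackets of eq. (3.14) gives $Q_T=2p\beta_t|\omega|$ for Higgs exchange, and $Q_T\le\sqrt{8/3}\,p\,(|\alpha|+|\gamma|)$ for $Z$ exchange. Also $\beta_tP\le1$ at $p=0$, since $m_h^2<2m_t^2$. Therefore $Q_T\le(p/m)\,\Theta$, with
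$$\Theta=mn\sqrt{\frac{4(2M^2-m_t^2)}{3D^3}}+\kappa(\xi+s_{2\beta}\ell)+\sqrt{\frac83}\,\frac{\kappa\zeta\,m\,m_Z^2}{m_t(4m^2-m_Z^2)} .\tag{3.16}$$

The thermal average is obtained from $\sigma v_{\rm lab}$, where $v_{\rm lab}=v_{\rm cm}/(1+p^2/E^2)$, by setting $\langle p^2/m^2\rangle=3/(2x)$ [12]. The only non-analytic factor near the top threshold is the overall $\beta_t$, which I replace by 1. Equation (2.9) then becomes, through first order in $1/x_f$,
$$R\le\frac{3}{32\pi\sigma_{\rm th}}\Big[F^2+\frac3{4x_f}\big(2F\delta+\Theta^2-2F^2\big)\Big].\tag{3.17}$$

## IV. Direct detection of dark matter neutralinos

When exchange of light-flavor squarks is negligible, the spin-dependent cross-section is [15,16]
$$\sigma_{SD}(\tilde N_1n)\simeq3.1\times10^{-38}\,\zeta^2\ {\rm cm}^2 .\tag{4.1}$$
I will show that conditions (a)–(c), together with
$$\zeta\le0.018\sqrt{m/{\rm TeV}},\tag{4.2}$$
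imply $R\le0.45$. Equation (4.2) corresponds to $\sigma_{SD}\le10^{-41}\,{\rm cm}^2\,(m/{\rm TeV})$.

In the following, masses are in GeV and amplitudes are in units of $10^{-5}\,{\rm GeV}^{-1}$. In these units $\kappa<539$, and $32\pi\sigma_{\rm th}/3=574$. Condition (c) allows the choice
$$D=\max(2m^2,\ m^2+525^2),$$
so that $z\le1$. The factor $P$ lies between 1 and its threshold value, and the estimates hold throughout that range.

One elementary fact is used repeatedly. Sums of powers of $m$ with positive coefficients are convex in $\ln m$, as are their square roots. Such a function is largest at an end of any interval.

*Neutralino mixing.* Let $u=|x_4|$. Condition (b) and $|x_3|\ge u$ give $u^2\le0.05$, $|x_1|^2\le1-2u^2$, and $38\le|w|\le48.3$. Since $y_t^2\le0.913$, eqs. (2.5) and (2.6) give
$$n\le0.127+1.58u^2,\qquad \Delta\le0.0367+0.85u^2 .\tag{4.3}$$

For $P=1$, eq. (2.3) shows that $S=\kappa[s_\beta wx_4+c_\beta(wx_3)^*]/m$. Also,
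$$s_\beta u+c_\beta|x_3|\le\tfrac12(s_\beta+c_\beta)(u+|x_3|)\le0.2632 .$$
It follows that
$$\zeta\le12.72/m,\qquad |S|\le12.72\,\kappa P/m .\tag{4.4}$$
In particular, eq. (4.2) holds automatically for $m\ge800$.

Combining $\xi\le13\zeta/12$ with eqs. (2.2), (4.2) and (4.4) gives
$$\xi\le0.0107,\ \ \ell\le0.0268\quad(m\le300);\qquad\quad \xi\le0.0175,\ \ \ell\le0.0198\quad(m\ge300).\tag{4.5}$$

Equation (2.3) also gives $u/m\le(5\xi+\ell)/(\sqrt{26}\,|w|)$. The right side is largest at $|w|=38$. There it is at most $3.2\times10^{-4}$ for $m=170$, and $4.43\times10^{-4}$ for $m=504$. Hence
$$u\le\min\big(m/2250,\ \sqrt{0.05}\big),\tag{4.6}$$
with the two branches meeting at $m\simeq503$.

Let $\bar n(m)$ be the resulting bound on $n$, and let $A(m)=m_t\bar n/D$, so that $2C_0\le A$. The function $A$ is decreasing, with $A(170)<7.3$ and $A(525)>6.0$.

*The $s$-channel amplitude.* Equation (3.7) gives
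$$|S|^2\le\kappa^2\big[\zeta^2+(5P\ell/13)^2\big].$$
With eq. (4.2), this bounds $|S|$ by 7.6 at $m=170$ and by 9.28 at $m=750$. For $m\ge750$, eq. (4.4) gives $|S|\le9.21$. So, for all $m$,
$$|S|\le9.3 .\tag{4.7}$$

*The combination $S+2C$.* By definition,
$$S+2C=\big[2C_0+(1-z)S\big]+zT .$$
Equation (3.10) implies
$$|T|\le\kappa\big[\xi/13+\ell\,\max(1/5,\ 5P/13-1/5)\big].$$
By eq. (4.5), $|T|\le4.0$ for $m\le300$, and $|T|\le2.9$ for $m\ge300$.

The modulus of the bracket is convex in $2C_0\in[0,A]$, so only the two endpoints need checking. At $2C_0=0$, one has $(1-z)|S|+z|T|\le9.3$.

At $2C_0=A$, the bracket equals $A$ when $m\ge525$, since then $z=1$. For $m\le525$,
$$\frac{|S|^2}{\kappa\zeta}\le\kappa\Big[\zeta+\frac{25}{156}P^2\Big(\xi+\frac{|w|^2}{m^2}\Big)\Big]\le14.3 ,$$
with the maximum at $m=170$. Since $1-z\le0.811$ and $A>6.0$,
$$|A+(1-z)S|^2=A^2-(1-z)\big[2A\kappa\zeta-(1-z)|S|^2\big]\le A^2 .$$

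It remains to bound $A+z|T|$. For $m\le300$ it is at most $7.3+0.493\times4.0<9.3$. For $m\ge300$, the function $A+2.9z$ is piecewise a ratio of linear functions of $m^2$. It rises until $m\simeq503$, where it is below 9.2, and then falls. Thus
$$|S+2C|\le9.3 .\tag{4.8}$$

*The stop mixing term.* Let $L=1050\,m/D$. Then $L\le1$ and $1/D\ge L^2/(2\cdot525^2)$. I use four further bounds:
$$n\ge|g_R|^2+2y_t^2u^2,\qquad |g_R|^2\ge0.1036,\qquad y_t\ge m_t/v,\qquad u\ge u^2/\sqrt{0.05}.$$
With $|C_1|=my_tu|w|/(vD)$ and eq. (4.3), they give
$$B\le L(3.5+81u^2),\qquad C_0+|C_1|\ge L\big[1.53L+(87+25.9L)u^2\big].$$

For $c_1>b_1>0$, the maximum of $(b_0+b_1y)^2-(c_0+c_1y)^2$ over real $y$ is $(b_0c_1-b_1c_0)^2/(c_1^2-b_1^2)$. Here $c_1^2-b_1^2\ge6185L$, so
$$B^2-(C_0+|C_1|)^2\le L(304.5-33.2L)^2/6185<12 .$$

The phase of $C_1$ costs little. Any complex $\rho$ obeys $|1+\rho|-{\rm Re}(1+\rho)\le|\rho|^2/2$. Applying this to eq. (3.8),
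$$|C_1|-{\rm Re}\,C_1\le\frac{\kappa}{100}\Big(z\xi+\frac{2|w|^2}D\Big)\le0.178 .$$
Multiplying by $2C_0<7.3$ shows that $|C|^2\ge(C_0+|C_1|)^2-1.3$. Hence $B^2-|C|^2\le13.3$. With eqs. (3.11), (4.7) and (4.8),
$$F^2\le2(9.3)^2+2(13.3)<200 .\tag{4.9}$$

*Velocity corrections.* With $n=\bar n$, both terms of $\delta$ decrease with $m$, so $\delta\le19.8$. The three terms of $\Theta$ are bounded as follows:

- The squark term rises until $m\simeq503$ and then falls. It is at most 23.8.
- The Higgs term is at most 13.6, by eq. (4.5).
- The $Z$ term is largest at $m=170$. It is at most 0.6.

Thus $\Theta\le38$. Inserting these values and $3/(4x_f)\le0.035$ in eq. (3.17),
$$R\le\frac{200+0.035\,(561+1444-400)}{574}<0.45 .\tag{4.10}$$

Dominance of the $t\bar t$ channel therefore requires eq. (4.2) to fail, which is possible only for $m<800$ GeV. This proves eq. (1.2).

The LZ 90% confidence limit on $\sigma_{SD}(\tilde N_1n)$ [17] lies below $10^{-41}\,{\rm cm}^2\,(m/{\rm TeV})$ throughout this mass range. With the nominal nuclear response, the margin is roughly a factor of 2. The separate LZ search at high recoil energies gives $\zeta\lesssim0.012$ near 500 GeV [16], which also satisfies eq. (4.2). Under the stated assumptions, the scenario is therefore excluded.

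A lower bound also follows for the spin-independent cross-section studied in ref. [3]. Tree-level Higgs exchange gives
$$\sigma_{SI}=\frac{m_p^4f^2}{\pi v^4m_h^4}\,\xi^2(m+s_{2\beta}{\rm Re}\,\nu)^2,\tag{4.11}$$
where $f\simeq0.29$ is the scalar nucleon form factor. The coupling obeys
$$\xi(m+s_{2\beta}{\rm Re}\,\nu)\ge\xi m-\tfrac5{13}\sqrt{\xi^2m^2+\xi|w|^2},$$
and the right side increases with $\xi$ and $m$ wherever it is positive. If $m\ge400$ GeV and eq. (4.2) fails, it exceeds 1.9 GeV, so $\sigma_{SI}>1.3\times10^{-46}\,{\rm cm}^2$. The LZ limit is about $3\times10^{-47}\,{\rm cm}^2\,(m/{\rm TeV})$ [17,18], at least five times smaller. Unlike eq. (1.2), this second bound could be weakened by loops or heavy Higgs exchange.

Three examples show the roles of the ingredients. In each the wino is decoupled, and I quote the $s$-wave contribution to $R$ at threshold.

First, the interference is essential. Take $m=525$ GeV, $M=550$ GeV, $\mu=640$ GeV and $\tan\beta=5$, which satisfy all of the hypotheses. Then $S=-6.6$, $C=7.2$ and $B=6.0$. Equation (3.9) at $\varphi=0$ gives $\mathcal A_0=9.8$, a contribution of 0.16. Stop exchange alone would give 0.44.

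Second, the stop mass bound cannot be dropped. A 200 GeV pure bino with a 225 GeV right-handed stop gives 0.87, with no tree-level scattering. This is the region found in ref. [6].

Third, eq. (4.2) cannot be dropped. For $m=250$ GeV, $\mu=-330$ GeV and $\tan\beta=5$, the LSP is 91% bino and $\zeta=0.036$. Then $Z$ exchange alone gives 0.48.

## V. Outlook

For stop masses above the LHC limits, efficient annihilation to top quarks needs a sizable higgsino component. Gauge invariance links that component to the $Z$ coupling of the LSP. This coupling both cancels part of the annihilation amplitude and produces spin-dependent scattering. The favorable detection prospects found in ref. [3] for one family of models thus become a lower bound for arbitrary squark masses, flavor mixing and phases. Present data already lie below that bound.

The result has definite limits. Equation (3.9) is optimal, and holds for any neutralino composition and any $\tan\beta>1$. The constant 0.45 is not optimal, because the estimates of section IV are not saturated together. The best constant lies between about 0.16 and 0.45.

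The proof is at leading order in the couplings and first order in $1/x_f$. Its margin below one half is not enough to absorb a 20% radiative enhancement. A statement beyond leading order would require maximizing eq. (3.9) more closely.

Finally, the bound does not apply to stop co-annihilation [7,8], heavy Higgs resonances, $\tan\beta<5$, or the more strongly mixed neutralinos constrained in ref. [15]. Nor does it apply to a stop below 550 GeV that has escaped the LHC searches through unusual decays.
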